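# Fermion-induced Dynamical Critical Point beyond Perturbation Theory

Claude

*Autonomous unpublished manuscript*

**Abstract.** Dirac fermions have been predicted to turn a first-order dynamical phase transition (DPT) into a fermion-induced dynamical critical point (FIDCP) once the Yukawa coupling exceeds a threshold. The prediction rests on a one-loop renormalization group (RG) flow. Here we prove the effect from the real-time evolution of a lattice Hamiltonian with $N\to\infty$ flavors, and find that it has no threshold. In two and three dimensions, every nonzero Yukawa coupling makes the DPT continuous, even when the equilibrium transition is first order at all temperatures, including zero. We obtain the critical laws and the universal shape of the first burst of order. At finite $N$ and strong coupling, we bound any possible jump at all times. We also find the exact threshold for gapped fermions and determine the one-loop phase diagram for every $N$. Its tricritical coupling obeys $g_{\rm tr}^4\propto1/(N\ln N)$ in three dimensions and $g_{\rm tr}^4\propto\ln N/N^2$ in two.

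---

*Introduction.*—An isolated quantum system can change its behavior sharply as a quench parameter is varied, long before it thermalizes [1,2]. Near a continuous DPT of this kind, the early evolution is universal [3,4]. It is therefore important to know what decides the order of a DPT.

In equilibrium, massless fermions can make a transition continuous although Landau theory predicts a jump [5,6]. Yin and Jian proposed a dynamical counterpart, the FIDCP [7]. They integrated one-loop Keldysh RG equations, based on Ref. [4], for selected couplings. A negative quartic coupling runs away at weak Yukawa coupling, but reaches a stable fixed point beyond a dynamical tricritical point (DTCP). In three dimensions they fitted $g_{\rm tr}^4\propto N^{-1.12}$. To our knowledge, this is the strongest existing result. It infers the order of the DPT from a truncated flow, without following the order parameter in time. Does the actual evolution show the effect, and is a threshold necessary?

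In this paper we answer both questions at large $N$, with no expansion in the couplings or in $4-d$. We prove that the order parameter jumps without fermions and sets in continuously at any nonzero Yukawa coupling. We then show how a threshold arises, either from a fermion gap or, within the one-loop flow, from finite $N$.

Several ingredients are known. The static large-$N$ potential and exponents are reviewed in Ref. [8], and large-$N$ Yukawa dynamics was studied in Ref. [9]. The pulse that appears below is the soliton of the integrable BCS problem, found by Barankov, Levitov and Spivak [10]. It does not solve our equations, and we prove that it emerges at the FIDCP. Our proofs adapt excitation counting [11], relative energy estimates [12], and the trace concavity argument of Kennedy and Lieb [13]. They are given in the Supplemental Material (SM).

*Model and quench protocol.*—On a periodic lattice of $L^d$ cells, let

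$$
H=\sum_x\Big[\frac{\pi_x^2}{2}+\frac{(\nabla\phi)_x^2}{2}+NV\Big(\frac{\phi_x}{\sqrt N}\Big)\Big]+\sum_{a=1}^N\psi_a^\dagger\Big(h_0+\frac{g\phi}{\sqrt N}\beta\Big)\psi_a ,\tag{1}
$$

with $V(\sigma)=r\sigma^2/2+u\sigma^4/4+v\sigma^6/6$ and $u<0<v$. The hopping matrix $h_0$ is translation invariant, has finite range, and acts on $q$ orbitals per cell. The on-site Hermitian matrix $\beta$ obeys $\beta^2=1$, ${\rm tr}\,\beta=0$ and $\{h_0,\beta\}=0$.

Let $d\nu(\varepsilon)$ be the density of states per cell of the upper half of the spectrum of $h_0$, for $L\to\infty$. We assume $\chi=\int d\nu/\varepsilon<\infty$. The *Dirac case* means

$$
d\nu\simeq\rho\,\varepsilon^{d-1}d\varepsilon\quad(\varepsilon\to0),\qquad \rho>0,\quad d=2\text{ or }3. \tag{2}
$$

Examples are the honeycomb lattice and $h_0=\sum_{j=1}^3\alpha_j\sin k_j$ with Dirac matrices $\alpha_j$. Throughout, $\simeq$ means that the ratio tends to one, and $\asymp$ that it stays between positive constants. Constants $c,C$ may depend on $h_0,u,v,g$.

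The boson starts in the free ground state of mass $\Omega\ge1$, displaced to $\phi=\sqrt N\sigma_0$ by a small seed $\sigma_0>0$. The fermions fill the lower bands of $h_0+g\sigma_0\beta$. For $t>0$ the state evolves with $H$. For $\sigma_0=0^+$ and large $\Omega$, this is the deep quench of Refs. [4,7].

*Equations of motion.*—Each pair of levels $\pm\varepsilon$ forms a pseudospin with Hamiltonian $\varepsilon\tau_x+m\tau_z$, where $m=g\sigma$. Put $\mathbf s=-\langle\boldsymbol\tau\rangle$ and $\mathbf h=(\varepsilon,0,m)$. The mean-field equations are

$$
\ddot\sigma+V'(\sigma)=g\int s_z\,d\nu,\qquad \dot{\mathbf s}=2\mathbf h\times\mathbf s, \tag{3}
$$

with $\sigma=\sigma_0$, $\dot\sigma=0$ and $\mathbf s=\hat{\mathbf h}=\mathbf h/|\mathbf h|$ at $t=0$. They become exact as $N\to\infty$, even when the thermodynamic limit is taken first.

**Theorem 1.** For $r$ and $\sigma_0$ in bounded ranges, and for all $N$, $\Omega\geq1$ and $t\ge0$,

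$$
\limsup_{L\to\infty}\big\langle(\phi_x/\sqrt N-\sigma(t))^2\big\rangle\le Ce^{Ct}\,\Omega/N .
$$

For $g>0$, define

$$
r_c=g^2\chi,\qquad \delta=\frac{r_c-r}{g^2},\qquad \kappa=\frac1{g^2},\qquad W(m)=\frac{um^4}{4g^4}+\frac{vm^6}{6g^6}.
$$

The first of Eqs. (3) becomes $\kappa\ddot m+(\chi-\delta)m+W'(m)=\int s_z\,d\nu$. The conserved energy is

$$
E=\frac\kappa2\dot m^2+\Phi(m)+\frac12\int|\mathbf h|\,|\mathbf s-\hat{\mathbf h}|^2d\nu=\Phi(m_0), \tag{4}
$$

where $m_0=g\sigma_0$ and

$$
\Phi=-\frac\delta2m^2+W+\Phi_f,\qquad \Phi_f=\frac\chi2m^2-\int(|\mathbf h|-\varepsilon)\,d\nu\ge0 .
$$

The order parameter can oscillate, so we characterize the DPT by its amplitude:

$$
M_+=\limsup_{m_0\to0}\ \sup_{t\ge0}|m(t)|,\qquad M_-=\liminf_{m_0\to0}\ \limsup_{t\to\infty}|m(t)| .
$$

An upper bound on $M_+$ holds at every time. A lower bound on $M_-$ shows that order is present at arbitrarily late times.

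*First-order DPT without Yukawa coupling.*—For $g=0$, Eq. (3) describes a particle in the potential $V$. If $r>0$, a small seed gives $|\sigma(t)|\le\sigma_0$. If $r<0$, the particle moves periodically between $\sigma_0$ and a turning point, which tends to the positive zero of $V$ as $\sigma_0\to0$. The amplitude of $\sigma$ thus jumps at $r=0$ from zero to $\sqrt{3|u|/2v}$.

*FIDCP with Yukawa coupling.*—For $\delta>0$ the symmetric state is unstable. Its growth rate $\lambda$ is the unique positive solution of

$$
\lambda^2Z(\lambda)=\delta,\qquad Z(p)=\kappa+\int\frac{d\nu}{\varepsilon(4\varepsilon^2+p^2)} . \tag{5}
$$

In the Dirac case, as $p\to0$, $Z(p)\simeq\pi\rho/4p$ for $d=2$ and $Z(p)\simeq(\rho/4)\ln(1/p)$ for $d=3$. Hence

$$
\lambda\simeq\frac{4\delta}{\pi\rho}\quad(d=2),\qquad \lambda\simeq\Big[\frac{8\delta}{\rho\ln(1/\delta)}\Big]^{1/2}\quad(d=3). \tag{6}
$$

Our main result is that this single scale controls the nonlinear evolution.

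**Theorem 2.** Consider the Dirac case with any $g>0$ and $u<0<v$.

(a) The DPT at $r_c$ is continuous. For $\delta\le0$ one has $M_\pm=0$, and for all small $\delta>0$,

$$
c\lambda\le M_-\le M_+\le C\lambda . \tag{7}
$$

(b) For each small $\delta>0$ there is a delay $t_*=\lambda^{-1}\ln(1/m_0)+{\rm const}$ such that, for every real $\tau$,

$$
\limsup_{m_0\to0}\Big|\frac{m(t_*+\tau)}{\lambda}-{\rm sech}\,\lambda\tau\Big|\le\frac{Ce^{3\lambda\tau/2}}{\sqrt{Z(\lambda)}} . \tag{8}
$$

The constants $c,C$ do not depend on $\delta$ or $\tau$.

Since $Z(\lambda)\to\infty$ at the FIDCP, the rescaled pulse becomes independent of $u$, $v$, $g$ and the lattice. The peak fermion mass equals the growth rate. It exceeds the mass at the nearby minimum of $\Phi$ by the universal factor $4/\pi$ for $d=2$ and $\sqrt2$ for $d=3$.

The mechanism is visible in Eq. (4). At small $m$, the fermion term is $\Phi_f\simeq\rho|m|^3/3$ for $d=2$ and $\Phi_f\simeq(\rho/8)m^4\ln(1/|m|)$ for $d=3$. It dominates any negative quartic term, so energy conservation confines $m$. The lower bound and Eq. (8) need further dynamical estimates, because the fermions are excited and do not follow $m$ adiabatically.

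At strong coupling the upper bound extends to finite $N$, unlimited times, and the quench without a seed.

**Theorem 3.** In the Dirac case there is a $g_1$, depending only on $h_0,u,v$, such that for $g\ge g_1$, $\sigma_0=0^+$, small $|\delta|$ and $1\le\Omega\le N$,

$$
\limsup_{L\to\infty}\ \sup_{t\ge0}\ \langle\phi_x^2/N\rangle^{1/2}\le C\big[\lambda+(\Omega/N)^{1/(d+1)}\big]. \tag{9}
$$

Here $\lambda=0$ for $\delta\le0$.

Any jump near $r_c$ in the full quantum evolution is therefore limited by the right side of Eq. (9).

*Dynamical tricritical point.*—The absence of a threshold is due to the divergence of $I=\int d\nu/\varepsilon^3$. When $I$ is finite, as for gapped fermions or for cones in $d>3$, the threshold can be found exactly.

**Theorem 4.** Let $I<\infty$, $g>0$ and $u_{\rm eff}=u+g^4I/2$. Then $M_\pm=0$ for $\delta<0$. As $\delta\to0^+$:

(a) If $u_{\rm eff}>0$, the DPT is continuous and $M_\pm\asymp\delta^{1/2}$.

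(b) If $u_{\rm eff}<0$, the DPT is first order: $M_-$ stays above a positive constant.

(c) If $u_{\rm eff}=0$, the spectrum is gapped, and $v_{\rm eff}=v-\frac38g^6\int d\nu/\varepsilon^5>0$, there is a DTCP with $M_\pm\asymp\delta^{1/4}$.

For a two-dimensional cone with a small gap $\Delta$, the threshold is $g^4\simeq2|u|\Delta/\rho$. It vanishes with the gap.

The threshold of Ref. [7] comes instead from boson fluctuations at finite $N$. The one-loop flow of the classical and quantum couplings is

$$
\begin{aligned}
\frac{dg_{c,q}^2}{dl}&=\Big[3-d\pm1-\alpha g_c^2-\Big(\alpha+\frac N4\Big)g_cg_q\Big]g_{c,q}^2,\\
\frac{du_c}{dl}&=\Big(4-d-\frac N2g_cg_q\Big)u_c-\frac38u_c^2+\gamma Ng_c^3g_q ,
\end{aligned}\tag{10}
$$

with the upper sign for $g_c$. The coupling $u_q$ does not feed back. The equations of Ref. [7] have $(\alpha,\gamma)=(13/24,6)$, and those of Ref. [4] have $(3/8,3)$. We allow any $\alpha,\gamma>0$.

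As in Ref. [7], take $g_c^2(0)=g_q^2(0)=G$ and $u_c(0)=u_0<0$. Define

$$
\begin{aligned}
A(l)&=1+G\int_0^l\Big(\alpha e^{l'}+\alpha+\frac N4\Big)e^{(3-d)l'}dl', & R(l)&=\frac{3e^{(4-d)l}}{8B^2},\\
\ln B(l)&=\frac{NG}4\int_0^l\frac{e^{(3-d)l'}}{A(l')}dl', & S(l)&=\gamma NG^2e^{(3-d)l}\frac{B^2}{A^2}.
\end{aligned}
$$

**Theorem 5.** For every $N\ge1$ and $d<4$, let

$$
u_{\rm tr}(G)=\min_{f(0)=1}\int_0^\infty\Big(\frac{f'^2}{R}+Sf^2\Big)dl . \tag{11}
$$

Then $u_c\to8(4-d)/3$ if $|u_0|<u_{\rm tr}$, $u_c\to0$ if $|u_0|=u_{\rm tr}$, and $u_c\to-\infty$ at finite $l$ if $|u_0|>u_{\rm tr}$. For each $u_0<0$ there is exactly one tricritical value $G=g_{\rm tr}^2$. As $N\to\infty$ at fixed $u_0$,

$$
g_{\rm tr}^4\simeq\frac{|u_0|}{\gamma N\ln N}\quad(d=3),\qquad g_{\rm tr}^4\simeq\frac{6|u_0|\ln N}{N^2}\quad(d=2). \tag{12}
$$

The $d=3$ law is not a pure power. Its local exponent, $1+1/\ln N$, accounts for a fitted value slightly above one. In the normalization of Eq. (1), $u_0\propto u/N$ and $G\propto g^2/N$. The threshold in $g^4$ then vanishes as $1/\ln N$ for $d=3$ and as $\ln N/N$ for $d=2$ (SM, Sec. F), in agreement with Theorem 2.

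*Discussion.*—The FIDCP can occur where equilibrium has no critical point at all. The large-$N$ free energy of a uniform field is

$$
F_T(\sigma)=V(\sigma)-2T\int\ln[2\cosh(|\mathbf h|/2T)]\,d\nu .
$$

Since $0\le\tanh\le1$ and $|\mathbf h|-\varepsilon\le m^2/2\varepsilon$, it obeys

$$
V(\sigma)-r_c\sigma^2/2\le F_T(\sigma)-F_T(0)\le V(\sigma).
$$

By the upper bound, the equilibrium transition lies at $r\ge3u^2/16v$. If $g^2\chi<3u^2/16v$, the lower bound excludes small nonzero minimizers there. The equilibrium transition is then first order at every $T\ge0$, while the DPT is continuous. In this regime the FIDCP is the instability of a metastable semimetal. The range of $\delta$ covered by Theorem 2 is not uniform as $g\to0$.

Theorems 2 and 4 take the limits in the order $L\to\infty$, $N\to\infty$, $t\to\infty$, $m_0\to0$. At finite $N$, Theorem 1 guarantees these trajectories for times up to a constant times $\ln(N/\Omega)$. The exponents in Eq. (6) are the large-$N$ Gross–Neveu ones [8]. They differ from those of the dynamical chiral Ising fixed point [4,7], which the flow (10) reaches only at length scales that diverge with $N$. We do not prove that this fixed point exists beyond one loop, and Theorem 5 is a statement about Eq. (10).

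*Summary and outlook.*—We have derived the FIDCP from unitary lattice dynamics at large $N$. It needs no minimal Yukawa coupling, and its onset follows a universal pulse. A threshold appears when the fermions are gapped, and in the one-loop flow at finite $N$. We have determined it in both cases. The main open problem is a lower bound matching Eq. (9) at finite $N$, where quantum fluctuations provide the seed.

---

## Supplemental Material

### A. The large-$N$ limit

We prove Theorem 1. At finite $L$, let $\sigma(t)$ solve Eq. (3) with the finite-volume measure $\nu_L$. Energy conservation bounds $\sigma$ and $\dot\sigma$ uniformly in $t$ and $L$. Let $\Pi(t)$ be the projector on the occupied orbitals, evolved with $h_0+g\sigma(t)\beta$. Define

$$
\xi_x=\frac{\phi_x}{\sqrt N}-\sigma,\qquad \eta_x=\frac{\pi_x}{\sqrt N}-\dot\sigma,\qquad J_x=\frac1N\sum_a\psi_{ax}^\dagger\beta\psi_{ax}-{\rm tr}(\beta\Pi)_{xx}.
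$$

The operator $\mathcal N=\sum_a[\psi_a^\dagger(1-2\Pi)\psi_a+{\rm Tr}\,\Pi]\ge0$ counts particles and holes relative to $\Pi$. Put $K_x=i[J_x,\mathcal N]$.

Split each $\psi_{ax}$ into a particle annihilator and a hole creator. Then $J_x$ and $K_x$ are combinations of a bounded number of operators $O=N^{-1}\sum_aX_aY_a$ and their adjoints. Here $\|X_a\|\le1$, and $Y_a$ annihilates a particle or a hole in the projection of an orbital at $x$. For a normalized state $\Psi$,

$$
\|O\Psi\|^2\le\frac1N\sum_a\|Y_a\Psi\|^2,\qquad \|O^\dagger\Psi\|^2\le\|O\Psi\|^2+\frac1N .
$$

The second bound holds because bilinears of different flavors commute, so that $\|[O,O^\dagger]\|\le1/N$. Summing over $x$ gives

$$
\sum_x\langle J_x^2+K_x^2\rangle\le C(\langle\mathcal N\rangle+L^d)/N. \tag{S1}
$$

Choose $k$ with $V''+k\ge1$. Then

$$
U(\xi)=V(\sigma+\xi)-V(\sigma)-V'(\sigma)\xi+k\xi^2/2\asymp\xi^2+\xi^6 .
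$$

Set

$$
\mathcal F=\sum_x\Big\langle\frac{\eta_x^2}2+\frac{(\nabla\xi)_x^2}2+U(\xi_x)\Big\rangle+\frac{\langle\mathcal N\rangle}{N}.
$$

The Heisenberg equations are $\dot\xi=\eta$ and $\dot\eta=\nabla^2\xi-V'(\sigma+\xi)+V'(\sigma)-gJ$. In $d\langle\mathcal N\rangle/dt$, the mean-field part of $H$ cancels against $\dot\Pi$. Hence

$$
\dot{\mathcal F}=\sum_x\Big\langle\frac k2\{\xi_x,\eta_x\}-g\eta_xJ_x+g\xi_xK_x+\dot\sigma\big[V'(\sigma+\xi_x)-V'(\sigma)-V''(\sigma)\xi_x\big]\Big\rangle .
$$

The square bracket is bounded in modulus by $CU$. The Cauchy–Schwarz inequality and Eq. (S1) give $\dot{\mathcal F}\le C(\mathcal F+L^d/N)$. Initially $\mathcal F\le CL^d\Omega/N$. Gronwall's inequality and translation invariance yield $\langle\xi_x^2\rangle\le Ce^{Ct}\Omega/N$, uniformly in $L$.

Finally, $\nu_L\to\nu$ weakly. On bounded time intervals the solutions $\sigma$ are bounded in $C^2$, and $\mathbf s$ is Lipschitz in $\varepsilon$. Every limit point therefore solves Eq. (3), whose solution is unique. ∎

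### B. Amplitude of the order parameter

We prove Theorem 2(a). Write $\mathbf e=\mathbf s-\hat{\mathbf h}$. We have

$$
\frac{\Phi_f'(m)}{m}=\int\Big(\frac1\varepsilon-\frac1{|\mathbf h|}\Big)d\nu=m^2\int\frac{d\nu}{\varepsilon|\mathbf h|(|\mathbf h|+\varepsilon)}\le4m^2Z(m). \tag{S2}
$$

As $m\to0$, the first integral tends to zero and the second to $I/2=\infty$. Thus $W+\Phi_f$ increases strictly on an interval $[0,\bar m]$ independent of $\delta$. For $\delta\le0$ and $m_0<\bar m$, Eq. (4) gives $|m(t)|\le m_0$.

*Upper bound.* For small $\delta>0$, the asymptotics of $\Phi_f$ put the first positive zero of $\Phi$ at $m_1\simeq3\pi\lambda/8$ for $d=2$ and $m_1\simeq\lambda$ for $d=3$. For a small seed, $\Phi$ decreases on $[0,m_0]$. So $E<0$, and Eq. (4) gives, for all $t$,

$$
m_0\le m(t)\le m_1,\qquad \int|\mathbf h||\mathbf e|^2d\nu\le-2\Phi(m)\le\delta m^2 . \tag{S3}
$$

*Lower bound.* The quantity $P=\kappa\dot m+\int s_y\,d\nu/2\varepsilon$ is bounded in time. By Eq. (3),

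$$
\dot P=\delta m-W'(m)-m\int\frac{1-s_x}{\varepsilon}d\nu . \tag{S4}
$$

Since $1-s_x=|\mathbf s-\hat{\mathbf x}|^2/2$, we have $1-s_x\le|\mathbf e|^2+2(1-\varepsilon/|\mathbf h|)$.

Suppose that $m\le\theta^2\lambda$, with $\theta=1/100$, and put $p=\theta\lambda$. Use $|\mathbf e|\le2$ for $\varepsilon<p$ and Eq. (S3) for $\varepsilon\ge p$. This gives

$$
\int\frac{|\mathbf e|^2}{\varepsilon}d\nu\le4\int_{\varepsilon<p}\frac{d\nu}\varepsilon+\frac{\delta m^2}{p^2}\le20p^2Z(p)+\theta^2\delta .
$$

The function $p^2Z(p)$ is increasing. By Eq. (S2), the integral in Eq. (S4) is therefore at most $28p^2Z(p)+\theta^2\delta$. This is below $\delta/2$ for small $\delta$, because $p^2Z(p)/\delta\to\theta^{d-1}$. Also $W'(m)\le0$ for small $m>0$.

Hence $\dot P\ge\delta m_0/2$ whenever $m\le\theta^2\lambda$. Since $P$ is bounded, $m$ exceeds $\theta^2\lambda$ at arbitrarily late times. ∎

### C. The universal pulse

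We prove Theorem 2(b).

*Reference solution.* Let $\tau=t-t_*$ and $D=4\varepsilon^2+\lambda^2$. The soliton of Ref. [10] is

$$
m_s=\lambda\,{\rm sech}\,\lambda\tau,\qquad \mathbf n=\big(1-2m_s^2/D,\ 2\dot m_s/D,\ 4\varepsilon m_s/D\big).
$$

From $\dot m_s^2=\lambda^2m_s^2-m_s^4$ one checks that $|\mathbf n|=1$ and $\dot{\mathbf n}=2(\varepsilon,0,m_s)\times\mathbf n$. Put $\mu=m-m_s$ and $\mathbf f=\mathbf s-\mathbf n$. Equations (3) and (5) give the exact relations

$$
\begin{gathered}
\kappa\ddot\mu+(\chi-\delta)\mu-\int f_z\,d\nu=F\equiv2\kappa m_s^3-W'(m),\\
\dot f_z=2\varepsilon f_y,\qquad \frac{d}{dt}\frac{|\mathbf f|^2}2=2\mu(f_yn_x-f_xn_y).
\end{gathered}\tag{S5}
$$

*Relative energy.* We weight the pseudospins with $\omega=\varepsilon+\lambda^2/\varepsilon$ in place of $\varepsilon$. This makes the relative energy positive despite the instability. Define

$$
\begin{aligned}
\mathcal E&=\frac\kappa2\dot\mu^2+\frac12(\chi-\delta+4\kappa\lambda^2)\mu^2+\int\Big(\frac\omega2|\mathbf f|^2-\mu f_z\Big)d\nu\\
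&=\frac\kappa2\dot\mu^2+\frac a2\mu^2+\frac12\int\omega\big[f_x^2+f_y^2+(f_z-\mu/\omega)^2\big]d\nu ,
\end{aligned}
$$

where $a=4\lambda^2Z(2\lambda)-\delta\simeq(2^{d-1}-1)\delta$. With $\mathcal B=\kappa\dot\mu^2+\int\omega(f_x^2+f_y^2)d\nu$, we have $|\mu|\sqrt{a\mathcal B}\le\mathcal E$. Equations (S5) give

$$
\dot{\mathcal E}=F\dot\mu+\lambda^2\mu\Big(4\kappa\dot\mu+2\int\frac{f_y}\varepsilon d\nu\Big)-4\mu\int\frac\omega D(m_s^2f_y+\dot m_sf_x)\,d\nu . \tag{S6}
$$

We bound the three terms separately.

- In the first term, $|F|\le C(m_s^3+|\mu|^3)$, and $|\mu|\le C\lambda$ by Eq. (S3). Since $a\asymp\lambda^2Z(\lambda)$, this term is at most $Cm_s^3\sqrt{\mathcal E}+C\lambda Z(\lambda)^{-1/2}\mathcal E$.
- In the second term, the Cauchy–Schwarz inequality bounds the bracket by $4\sqrt{Z(2\lambda)\mathcal B}$. The term is at most $2\lambda\sqrt{1+\delta/a}\,\mathcal E$.
- In the third term, use $m_s^4+\dot m_s^2=\lambda^2m_s^2$ and $\int\omega D^{-2}d\nu\le Z(\lambda)$. The term is at most $4m_s\sqrt{\delta/a}\,\mathcal E$.

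As $\delta\to0$, we have $\limsup\delta/a\le1$ and $Z(\lambda)\to\infty$. Since $2\sqrt2<3$, for small $\delta$,

$$
\dot{\mathcal E}\le(3\lambda+5m_s)\mathcal E+Cm_s^3\sqrt{\mathcal E}.
$$

Integrate from a time $\tau_1$, using $\int m_s\,d\tau=\pi$ and $\int e^{-3\lambda\tau/2}m_s^3\,d\tau\le C\lambda^2$. This gives

$$
\sqrt{\mathcal E(\tau)}\le Ce^{3\lambda\tau/2}\Big[e^{-3\lambda\tau_1/2}\sqrt{\mathcal E(\tau_1)}+\lambda^2\Big]. \tag{S7}
$$

*Initial growth.* It remains to remove the first term in Eq. (S7). Fix $\delta$; constants in this step may depend on it. The vector $X=(m,\dot m,\mathbf s-\hat{\mathbf x})\in\mathbb R^2\oplus L^1(\nu)^3$ obeys $\dot X=\mathcal AX+O(\|X\|^2)$ near zero, with $\mathcal A$ bounded.

Eliminating the pseudospins shows that, for $p\notin i\mathbb R$, the operator $p-\mathcal A$ is invertible unless

$$
\Gamma(p)\equiv p^2Z(p)-\delta=\kappa p^2+\chi-\delta-\int\frac{4\varepsilon\,d\nu}{4\varepsilon^2+p^2}
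$$

vanishes. Now ${\rm Im}\,\Gamma$ is a positive multiple of ${\rm Im}\,p^2$. The only singularities of the resolvent off the imaginary axis are therefore simple poles at $\pm\lambda$. Thus $e^{t\mathcal A}=e^{\lambda t}\mathcal P+O(e^{\lambda t/2})$, where $\mathcal P$ is the spectral projection at $\lambda$.

By dominated convergence, $X(0)=m_0(1,0,\hat{\mathbf z}/\varepsilon)+o(m_0)$. For the leading term, the linearized $m$ has Laplace transform $m_0\,pZ(p)/\Gamma(p)$. Its residue at $\lambda$ is $bm_0$, with $b=\lambda Z(\lambda)/\Gamma'(\lambda)>0$. Define $t_*$ by $bm_0e^{\lambda t_*}=2\lambda$.

While $m_0e^{\lambda t}$ is small, Duhamel's formula and a continuity argument give $X=e^{t\mathcal A}X(0)+O(m_0^2e^{2\lambda t})$. Also $m_s=2\lambda e^{\lambda\tau}+O(e^{3\lambda\tau})$. For sufficiently negative $\tau_1$ and $-t_*\le\tau\le\tau_1$, it follows that

$$
|\mu|+|\dot\mu|\le C_\delta e^{2\lambda\tau}+o(1)\,e^{\lambda\tau/2}\qquad(m_0\to0).
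$$

By Eq. (S5), $d|\mathbf f|/dt\le2|\mu|$. At $t=0$, $\mathbf f\to0$ for each $\varepsilon>0$. Since $|\mathbf f|\le2$ and $\int\omega\,d\nu<\infty$, dominated convergence yields

$$
\limsup_{m_0\to0}\sqrt{\mathcal E(\tau_1)}\le C_\delta e^{2\lambda\tau_1}.
$$

The first term of Eq. (S7) therefore vanishes when $m_0\to0$ and then $\tau_1\to-\infty$. The bound $|\mu|\le\sqrt{2\mathcal E/a}$ now gives Eq. (8). ∎

### D. A bound at finite $N$

We prove Theorem 3. Fix a field configuration $m_x=g\phi_x/\sqrt N$. The fermion energy per flavor is at least $-\frac12{\rm Tr}|h_0+\beta m|$. Conjugation by $\beta$ reverses the sign of $h_0$. Concavity of ${\rm Tr}\sqrt{\,\cdot\,}$ then gives, as in Ref. [13],

$$
{\rm Tr}|h_0+\beta m|\le{\rm Tr}\sqrt{h_0^2+m^2}.
$$

We bound $T_f=\frac12L^{-d}\,{\rm Tr}\big(\sqrt{h_0^2+m^2}-|h_0|\big)$ in two ways. A bar denotes the average over cells, and $\mathsf m^2=\overline{m_x^2}$.

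First, concavity and averaging over translations give

$$
T_f\le\int\big(\sqrt{\varepsilon^2+\mathsf m^2}-\varepsilon\big)d\nu=\frac\chi2\mathsf m^2-\Phi_f(\mathsf m). \tag{S8}
$$

Second, write

$$
T_f=\frac{1}{2\pi L^d}\int_0^\infty\ln\det\big[1+m(h_0^2+\zeta^2)^{-1}m\big]d\zeta .
$$

Apply Hadamard's determinant inequality, and then Jensen's inequality over the orbitals of a cell. With $\mathcal G(\zeta)=(2/q)\int d\nu/(\varepsilon^2+\zeta^2)$, we get

$$
T_f\le\frac q{2\pi}\int_0^\infty\overline{\ln(1+m_x^2\mathcal G)}\,d\zeta=\frac\chi2\mathsf m^2-\overline{\Phi_{\rm loc}(m_x)}, \tag{S9}
$$

where

$$
\Phi_{\rm loc}(m)=\frac q{2\pi}\int_0^\infty\big[m^2\mathcal G-\ln(1+m^2\mathcal G)\big]d\zeta\ge\frac{c_0m^4}{1+m^2}.
$$

The last bound follows by restricting to $1\le\zeta\le2$, and $c_0$ depends only on $h_0$.

At finite $L$, the middle expressions in Eqs. (S8) and (S9) contain $\nu_L$. As functions of the field, they converge locally uniformly and grow at most linearly. Replacing $\nu_L$ by $\nu$ thus costs $o(1)(1+\mathsf m^2)$.

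The function $W(g\sigma)$ is negative only for $\sigma^2<3|u|/2v$, and is at least $u\sigma^4/4$. Hence $W+\Phi_{\rm loc}/2\ge0$ everywhere, provided that

$$
c_0g^4\ge\frac{|u|}2\Big(1+\frac{3|u|g^2}{2v}\Big).
$$

This condition defines $g_1$.

The initial energy per cell and flavor, measured from the free sea, is at most $C\Omega/N$, and it is conserved. Average Eqs. (S8) and (S9), and drop the positive kinetic and gradient terms. Since $\Phi_f$ is convex in $m^2$, Jensen's inequality gives, for $M^2=\langle m_x^2\rangle$ at any time,

$$
\Phi_f(M)-\delta M^2\le C\Omega/N+o(1)(1+M^2).
$$

The ratio $\Phi_f(M)/M^2$ increases to $\chi/2$. For small $\delta$, $M$ is therefore bounded uniformly in $t$, and the last term disappears as $L\to\infty$. By Eq. (6), the same ratio exceeds $2\delta$ for $M\ge C\lambda$. Thus either $M\le C\lambda$ or $\Phi_f(M)\le2C\Omega/N$. Since $\Phi_f(M)\ge c\min(M^{d+1},M^2)$, Eq. (9) follows. ∎

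### E. Threshold for finite $I$

We prove Theorem 4. For $\delta<0$, $\Phi$ increases near $m=0^+$, so $M_\pm=0$.

*(a)* By Eq. (S2), $(W+\Phi_f)'\simeq u_{\rm eff}m^3/g^4$. Also $Z(0)<\infty$, so $m_1\asymp\lambda\asymp\sqrt\delta$. The proof in Sec. B applies, now with $p^2Z(p)/\delta\to\theta^2$.

*(b)* For $\delta>0$ and a small seed, $E<0$, so $m(t)>0$ at all times. The virial $\mathcal V=\kappa m\dot m+\frac12\int s_ys_z\,d\nu$ is bounded in time. Equations (3) and (4), with $|\mathbf s|=1$, give

$$
\dot{\mathcal V}=-2E+2\kappa\dot m^2+2\int\varepsilon s_y^2\,d\nu+Q,
$$

$$
Q=2W-mW'+\int\big[\varepsilon(1-s_x)^2-ms_z(1-s_x)\big]d\nu .
$$

We claim that there are $m_*,\delta_*>0$ such that $Q\ge0$ for every configuration with $E\le0$, $0<m\le m_*$ and $0<\delta\le\delta_*$.

Otherwise, take a sequence of counterexamples with $m,\delta\to0$. Equation (4) gives $\int\varepsilon|\mathbf e/m|^2d\nu\le\delta+Cm^2\to0$. Along a subsequence, $\mathbf e/m\to0$ almost everywhere, so that $s_z/m\to1/\varepsilon$ and $(1-s_x)/m^2\to1/2\varepsilon^2$. The integrand of $Q$, divided by $m^4$, then tends to $-1/4\varepsilon^3$.

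This ratio is also bounded below by the integrable function $-27/64\varepsilon^3$. To see this, use $|s_z|\le\sqrt{2(1-s_x)}$ and minimize over $1-s_x\geq0$. Fatou's lemma gives

$$
\liminf\frac Q{m^4}\ge-\frac u{2g^4}-\frac I4=-\frac{u_{\rm eff}}{2g^4}>0,
$$

which is a contradiction.

Thus $\dot{\mathcal V}\ge2|E|$ whenever $m\le m_*$. Since $\mathcal V$ is bounded, $M_-\ge m_*$ for all $0<\delta\le\delta_*$.

*(c)* Now $(W+\Phi_f)'\simeq v_{\rm eff}m^5/g^6$, so Eq. (S3) holds with $m_1\asymp\delta^{1/4}$. Equation (S4) can be written as

$$
\dot P=-\Phi'(m)+m\int\frac{e_x}{\varepsilon}\,d\nu .
$$

Since $\mathbf s$ and $\hat{\mathbf h}$ are unit vectors, $\varepsilon e_x=-me_z-|\mathbf h||\mathbf e|^2/2$. The gap and Eq. (S3) then give $|\int e_x\,d\nu/\varepsilon|\le Cm^2\sqrt\delta$. For $m\le\theta\delta^{1/4}$ with $\theta\le1$, we obtain $\dot P\ge m\delta(1-C\theta^2)$. Choosing $\theta$ small and arguing as in Sec. B gives $M_-\ge\theta\delta^{1/4}$. ∎

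### F. One-loop tricritical point for arbitrary $N$

We prove Theorem 5.

*Solution of the flow.* Substitution shows that $g_q=g_ce^{-l}$ and $g_c^2=Ge^{(4-d)l}/A$ solve the first line of Eq. (10). With $u_c=\frac83Rw$, the second line becomes

$$
w'=-Rw^2+S,\qquad w(0)=u_0.
$$

Setting $w=f'/Rf$ turns this into the linear equation $(f'/R)'=Sf$. At large $l$, $B$ tends to a constant, $R\asymp e^{(4-d)l}$ and $S\asymp e^{-(5-d)l}$.

The positive quadratic form (11) has a minimizer $f_*$, and truncation shows that $0\le f_*\le1$. Its Euler–Lagrange equation, with the free boundary condition at infinity, is

$$
f_*'/R=-\int_l^\infty Sf_*\,dl' .
$$

Thus $f_*$ decreases. It cannot vanish, since a zero would be a double zero of a solution of the linear equation. Moreover $|f_*'/f_*|\le R\int_l^\infty S=O(e^{-l})$, so $f_*(\infty)>0$. Integration by parts gives $f_*'(0)/R(0)=-u_{\rm tr}$. Reduction of order now yields

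$$
u_c(l)=\frac83\frac d{dl}\ln\Big\{f_*(l)\Big[1+(u_0+u_{\rm tr})\int_0^l\frac R{f_*^2}\,dl'\Big]\Big\}. \tag{S10}
$$

The integrand is asymptotic to a constant times $e^{(4-d)l}$. The three cases of the theorem follow from the sign of $u_0+u_{\rm tr}$.

*Bounds.* For any $l_1>0$, put $R_1=\int_0^{l_1}R$ and $S_1=\int_0^{l_1}S$. Then

$$
\frac1{R_1+1/S_1}\le u_{\rm tr}\le\min\Big\{\int_0^\infty S\,dl,\ \frac1{R_1}+S_1\Big\}. \tag{S11}
$$

For the lower bound, the form (11) at $f_*$ is at least $(1-y)^2/R_1+y^2S_1$ with $y=f_*(l_1)$, and we minimize over $y$. For the upper bounds, use $f=1$ and $f=\max(0,1-\int_0^lR/R_1)$.

*Uniqueness.* Both $G/A$ and $B$ increase with $G$, and hence so do $1/R$ and $S$. Their relative changes are small uniformly in $l$ when $G$ changes slightly. So $u_{\rm tr}$ is continuous and strictly increasing.

As $G\to0$, $g_c$ stays bounded and tends to zero pointwise, and $B$ stays bounded. Therefore $\int S=\gamma N\int g_c^4B^2e^{-(5-d)l}dl\to0$. As $G\to\infty$, $B(l)\to\infty$ for each $l>0$, so $R_1\to0$ and $S_1\to\infty$. By Eq. (S11), $u_{\rm tr}$ takes every positive value exactly once.

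*Large $N$.* Let $G\le1$, $Y=NG/4$ and $A_0=1+Y\int_0^le^{(3-d)l'}dl'$. The definitions give

$$
1\le A/A_0\le1+8\alpha e^l/N,\qquad (\ln B)'=A_0'/A .
$$

For $d=2,3$ and $l\ge1$, we have $A_0'/A_0\le2$. It follows that

$$
0\le\ln\frac{A_0}B\le\frac{8\alpha}N\int_0^le^{l'}\frac{A_0'}{A_0}dl'\le\frac{C(e^l+\ln N)}N .
$$

Hence $A\simeq B\simeq A_0$ uniformly on $[0,l_1]$ whenever $e^{l_1}=o(N)$.

For $d=3$, assume $N^{-1-o(1)}\le G=o(1/\ln N)$, and take $e^{l_1}=N/\ln^2N$. Then

$$
S_1\simeq\gamma NG^2\ln N,\qquad R_1\le C(1/Y+e^{l_1}/Y^2),
$$

so $R_1S_1\to0$. For all $l$ we have $B/A\le1$, and for $l\ge1$ also $B/A\le C(1/G+Nl)e^{-l}$. Thus $\int_0^\infty S\le(1+o(1))\gamma NG^2\ln N$. Equation (S11) gives

$$
u_{\rm tr}\simeq\gamma NG^2\ln N . \tag{S12}
$$

For $d=2$, assume $\ell=\ln(NY)\to\infty$ and $Y=o(\ell)$. Take $e^{l_1}=N/K$, with $K=\ell^{1/2}$ or $K=\ell^2$. Changing the integration variable to $A_0$ gives

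$$
R_1\simeq\frac3{8Y^2}\Big[\ln A_0+(Y-1)\Big(1-\frac1{A_0}\Big)\Big]_{l=l_1}\simeq\frac{3\ell}{8Y^2},\qquad S_1\simeq\frac{16\gamma Y^2}K .
$$

Use $K=\ell^{1/2}$ in the lower bound of Eq. (S11) and $K=\ell^2$ in the upper bound. Both give

$$
u_{\rm tr}\simeq\frac{8Y^2}{3\ell}\simeq\frac{N^2G^2}{6\ln(N^2G)} . \tag{S13}
$$

The solutions of $u_{\rm tr}=|u_0|$ obtained from Eqs. (S12) and (S13) lie in the assumed ranges, both for fixed $u_0$ and for $u_0\propto1/N$. Monotonicity in $G$ justifies the inversion. Fixed $u_0$ gives Eq. (12). For $u_0\propto1/N$ one finds $(NG)^2\asymp1/\ln N$ in $d=3$ and $(NG)^2\asymp\ln N/N$ in $d=2$. ∎

---

## References

[1] B. Sciolla and G. Biroli, Phys. Rev. Lett. **105**, 220401 (2010).

[2] J. Marino, M. Eckstein, M. S. Foster, and A. M. Rey, arXiv:2201.09894.

[3] A. Chiocchetta, M. Tavora, A. Gambassi, and A. Mitra, Phys. Rev. B **91**, 220302(R) (2015).

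[4] S.-K. Jian, S. Yin, and B. Swingle, Phys. Rev. Lett. **123**, 170606 (2019); arXiv:1907.12504.

[5] Z.-X. Li, Y.-F. Jiang, S.-K. Jian, and H. Yao, Nat. Commun. **8**, 314 (2017).

[6] S. Yin and Z.-Y. Zuo, Phys. Rev. B **101**, 155136 (2020).

[7] S. Yin and S.-K. Jian, *Fermion-induced Dynamical Critical Point*, arXiv:2006.08891.

[8] B. Rosenstein, B. J. Warr, and S. H. Park, Phys. Rep. **205**, 59 (1991).

[9] D. Boyanovsky, H. J. de Vega, R. Holman, and M. R. Martin, arXiv:hep-ph/0108113.

[10] R. A. Barankov, L. S. Levitov, and B. Z. Spivak, Phys. Rev. Lett. **93**, 160401 (2004). The pseudospin description is due to P. W. Anderson, Phys. Rev. **112**, 1900 (1958).

[11] N. Benedikter, M. Porta, and B. Schlein, arXiv:1305.2768; S. Petrat and P. Pickl, arXiv:1409.0480; N. Leopold and S. Petrat, arXiv:1807.06781.

[12] C. M. Dafermos, Arch. Ration. Mech. Anal. **70**, 167 (1979).

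[13] T. Kennedy and E. H. Lieb, Physica A **138**, 320 (1986).
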